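\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\tcf}{\tilde{\mathcal{F}}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\scg}{\mathscr{G}}
\newcommand{\cs}{\mathscr{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\xh}{\hat{x}}
\newcommand{\gh}{\hat{\gamma}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\one}{\mathbf{1}}
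\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ldim}{ldim}

\begin{document}

\title[Rigidity of groups of sections]{Rigidity of homomorphisms between groups of sections of Lie group bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N. Zhang used a non-vanishing condition to characterize the weighted composition operators between groups of sections of Lie group bundles. For a finite dimensional fiber $G$, we show that this condition is needed only for constant sections exactly when $\dim G\ge2$ and the centroid of the Lie algebra of $G$ is a field. For such fibers, every nondegenerate, pointwise surjective homomorphism comes from an isomorphism of Lie algebra bundles. We determine all $G$ for which every abstract isomorphism is a weighted composition operator, and we recover the base and the adjoint bundle from the abstract gauge group. An example built from complex powers shows that pointwise surjectivity alone is not enough.
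\end{abstract}

\maketitle

\section{Introduction}

We work with Hausdorff $C^\infty$ manifolds $V$ and $W$ of finite positive dimension. They may have boundary and need not be connected or paracompact. Let $\scg_1\to V$ and $\scg_2\to W$ be $C^\infty$ Lie group bundles whose typical fibers $G_1,G_2$ are connected real Lie groups of finite positive dimension. Their Lie algebras are $\fg_1,\fg_2$, and the Lie algebra bundles are $\xi_1,\xi_2$. The symbols $\cf,\tcf$ stand for any of the smoothness classes in \cite{Z}: $C^k$ with $0\le k\le\infty$, or one of the local H\"older or Sobolev classes admitted there. A subscript $c$ indicates compact support. Homomorphisms are not assumed to be continuous.

Let $\Gamma=\cf^0_c(\scg_1)$ be the group generated by the sections $\exp\xh$ with $\xh\in\fl=\cf_c(\xi_1)$. It consists of the sections joined to $\one$ by a compactly supported homotopy \cite[Section 2]{Z}. A homomorphism $f:\Gamma\to\tcf(\scg_2)$ is a \emph{weighted composition operator} if there are a map $\phi:W\to V$ and abstract group isomorphisms $\gamma_w:(\scg_1)_{\phi(w)}\to(\scg_2)_w$ with
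\begin{equation}\label{wco}
f(x)(w)=\gamma_w\big(x(\phi(w))\big),\qquad x\in\Gamma,\ w\in W.
\end{equation}
We also use the infinitesimal form
\begin{equation}\label{inf}
f(\exp\xh)(w)=\exp\gh_w\big(\xh(\phi(w))\big),\qquad \xh\in\fl,\ w\in W,
\end{equation}
where each $\gh_w$ is an isomorphism of Lie algebras. If the $\gh_w$ integrate to isomorphisms of the fibers, then \eqref{inf} gives \eqref{wco}.

Write $E_w$ for evaluation at $w$, and $f_w=E_w\circ f$. The \emph{support} $\cs_\varphi$ of a homomorphism $\varphi$ on $\Gamma$ is the set of $v\in V$ such that every neighborhood of $v$ contains the support of some $\xh\in\fl$ with $\varphi(\exp\xh)\ne\one$. Put $\cs_w=\cs_{f_w}$. We call $f$ \emph{nondegenerate} if no point of $V$ belongs to $\cs_w$ for all $w$ in a nonempty open set. For \eqref{wco}, this says that $\phi$ is not constant on any nonempty open set. We call $f$ \emph{bijective on constants at $w$} if there are a trivialization of $\scg_1$ over an open set $O\supset\cs_w$ and a map $\varrho:G_1\to\Gamma$ such that $\varrho(a)\equiv a$ on $O$ and $f_w\circ\varrho$ is a group isomorphism $G_1\to(\scg_2)_w$.

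The main theorem of Zhang \cite[Theorem 10.1]{Z} characterizes \eqref{wco} when $G_1=G_2$. Its criterion includes bijectivity on constants and a much stronger non-vanishing condition: $f_w(x)\neq\one$ for every section $x$, supported in a trivializing set, that avoids $\one$ on a fixed neighborhood of $\cs_w$. This condition reduces the problem to range decreasing homomorphisms, which Zhang and Liu study further in \cite{ZL}. For nondegenerate $f$, Zhang also proves that $\phi$ is of class $\tcf$ and that $\gamma$ is continuous.

Two earlier lines of work use no such condition. Pressley and Segal \cite[Section 3.4]{PS} describe the automorphisms of the identity component of $C^\infty(V,G)$ for compact $V$ and compact simple $G$. Lecomte \cite{Le} and G\"undo\u{g}an \cite{Gu} study linear isomorphisms of Lie algebras of sections. In their work the answer is governed by the \emph{centroid}
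\[
\Cent(\fg)=\{T\in\operatorname{End}_\br\fg:\ T[X,Y]=[X,TY]\text{ for all }X,Y\}.
\]
We show that the centroid also governs abstract group homomorphisms. The relevant property is
\begin{equation}\tag{C}
\dim\fg\ge2\quad\text{and}\quad\Cent(\fg)\text{ is a field}.
\end{equation}
It holds for all simple Lie algebras, for the Poincar\'e algebra, and for the Lie algebra of the $ax+b$ group. The Lie algebra of Euclidean motions of $\br^n$, $n\ge2$, has it unless $n=3$.

We strengthen Zhang's theorem in three ways.
\begin{enumerate}
\item Under (C), $f$ is a weighted composition operator if and only if it is bijective on constants at every point (Theorem \ref{const}). This fails for every $G$ without (C) (Proposition \ref{examples}).
\item Under (C), a nondegenerate $f$ has the form \eqref{inf} if and only if every $f_w$ is surjective. Both $\phi$ and $\gh$ are then of class $\tcf$ (Theorem \ref{surj}). Nondegeneracy cannot be omitted (Theorem \ref{wild}).
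\item All isomorphisms between the groups $\cf_c^0$ with fiber $G$ are weighted composition operators if and only if $\fg$ has (C) and every automorphism of $\fg$ integrates to an automorphism of $G$ (Theorem \ref{class}).
\end{enumerate}
Infinite dimensional fibers, which \cite{Z} allows, are not treated here.

Application 1: Consider $C^\infty$ principal bundles over second countable manifolds, with connected structure groups whose Lie algebras have (C). The gauge group, as an abstract group, determines the base up to diffeomorphism and the adjoint Lie algebra bundle up to isomorphism (Theorem \ref{iso}).

Application 2: If the fibers have the same absolutely simple Lie algebra, for instance if they are equal and compact simple, then \eqref{inf} holds as soon as no $f_w$ is trivial (Theorem \ref{simple}).

We use commutators in place of the range decreasing property. Obtaining continuity from commutators is an idea of van der Waerden \cite{vdW}, and the gliding hump argument in Section \ref{auto} adapts the one in \cite[Section 6]{Z}.

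Section \ref{pre} collects facts about supports, and Section \ref{constants} proves (1). Section \ref{auto} concerns automatic continuity. It is applied to surjective homomorphisms in Section \ref{surjective} and to isomorphisms in Section \ref{isos}. The converse statements are proved in Section \ref{sharp}.

\section{Preliminaries}\label{pre}

For a connected Lie group $G$, we write $\tG$ for its universal cover, $Z(G)$ for its center and $\fz$ for the center of its Lie algebra $\fg$. Commutators are $[a,b]=aba^{-1}b^{-1}$. For $S\subset V$, let $\fl_S$ be the space of $\xh\in\fl$ supported in $S$, and let $\Gamma_S$ be the group generated by $\exp\fl_S$. For compact $K$, the group $\Gamma_K$ is a locally exponential Lie group with Banach or Fr\'echet Lie algebra $\fl_K$. We use the following facts freely.

\begin{itemize}
\item[(P1)] For open $U$, the group $\Gamma_U$ is normal in $\cf(\scg_1)$ and maps onto each fiber over $U$. A section commutes with $\Gamma_U$ if and only if it is central on $U$.

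\item[(P2)] Let $U'\Subset U$ be concentric coordinate balls or half-balls over which $\scg_1$ is trivial. Every $\cf$ section agrees on $U'$ with an element of $\Gamma_U$. Indeed, on a closed ball it is a finite product of exponentials: contract the ball, subdivide the homotopy, and smooth all factors but the last. Now cut off the exponents.

\item[(P3)] The value $\varphi(\exp\xh)$ depends only on the germ of $\xh$ along $\cs_\varphi$ \cite[Proposition 3.1]{Z}. Hence $\varphi(\Gamma_U)=\varphi(\Gamma)$ for open $U\supset\cs_\varphi$. Also, for open $U$, the set $\{w:\cs_w\cap U\neq\emptyset\}$ equals $\{w:f_w(\Gamma_U)\neq\one\}$ and is open.

\item[(P4)] A discrete normal subgroup of a connected Lie group is central and finitely generated. A homomorphism into a finitely generated abelian group is trivial if its domain is generated by divisible subgroups. This applies to $\Gamma_U$ and to connected Lie groups.

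\item[(P5)] If $\fg$ has (C), then $\fg$ is perfect or $\fz=0$. Otherwise a rank one map $\fg\to\fg/[\fg,\fg]\to\fz$ would lie in the centroid. In both cases, $(\Ad g-1)\fg\subset\fz$ forces $\Ad g=1$. In particular, $G/Z(G)$ has trivial center.
\end{itemize}

\begin{lemma}\label{ift}
Let $\fp$ be an ideal of $\fg$, and let $g_1,\dots,g_r\in G$ satisfy $\sum_j(\Ad g_j-1)\fp=\fp$. There are smooth $\fp$-valued maps $Y_j(h,X)$, defined for $h\in G^r$ near $(g_1,\dots,g_r)$ and $X\in\fp$ near $0$, such that $Y_j(h,0)=0$ and
\[
\exp X=\prod_j\,[h_j,\exp Y_j(h,X)].
\]
\end{lemma}
\begin{proof}
For $Y_j\in\fp$, the product lies in the connected subgroup with Lie algebra $\fp$. Its derivative in $(Y_j)$ at $0$ is $\sum_j(\Ad h_j-1)Y_j$. Apply the implicit function theorem.
\end{proof}

\begin{lemma}\label{central}
Let $U\subset V$ be open. If $\fg_1$ is perfect, so is $\Gamma_U$. If $\fg_1$ is perfect or $\fg_2$ has trivial center, then every homomorphism from $\Gamma_U$ or $\tG_1$ to $Z(G_2)$ is trivial. In that case any homomorphism $\varphi:\Gamma\to G_2$ has the same support as $\Ad\circ\varphi$.
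\end{lemma}
\begin{proof}
If $\fg_1$ is perfect, Lemma \ref{ift} applies to $\fp=\fg_1$. Let $\xh$ be uniformly small and supported in a small ball in $U$. Choose $x_j\in\Gamma_U$ equal to $g_j$ on that ball. Then $\exp\xh=\prod_j[x_j,\exp Y_j((g_i),\xh)]$, and such elements generate $\Gamma_U$. The rest follows from this and (P4).
\end{proof}

\begin{lemma}\label{finite}
Let $H$ be a group with $\Gamma\subset H\subset\cf(\scg_1)$, and let $\varphi:H\to G_2$ be a surjective homomorphism. The support of $\Ad\circ\varphi|_\Gamma$ has at most $\dim G_2$ points.
\end{lemma}
\begin{proof}
Take $r$ points of the support, with balls $U_i'\Subset U_i$ about them as in (P2) and the $U_i$ disjoint. The subgroups $N_i=\varphi(\Gamma_{U_i})$ are normal and commute with one another. Choose $x\in\Gamma_{U_i'}$ and $y\in H$ with $\varphi([x,y])\neq\one$. By (P2) we may take $y\in\Gamma_{U_i}$, so $N_i$ is not abelian.

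Let $C_j$ be the centralizer of $N_1\cdots N_j$, with $C_0=G_2$. It is closed and normal, and it contains $N_{j+1}$. Apply (P4) to $C_j/C_j^0$, where $C_j^0$ is the identity component. This gives $N_{j+1}\subset C_j^0$. Since $N_{j+1}\not\subset C_{j+1}$, we get $\dim C_{j+1}<\dim C_j$. Thus $r\le\dim G_2$.
\end{proof}

\section{Homomorphisms that are bijective on constants}\label{constants}

Our goal here is the following criterion.

\begin{thm}\label{const}
Suppose that $G_1=G_2=G$ and that $\fg$ has {\rm(C)}. A homomorphism $f:\Gamma\to\tcf(\scg_2)$ is a weighted composition operator if and only if it is bijective on constants at every $w\in W$. The map $\phi$ is then continuous.
\end{thm}

For a finite set $\Sigma\subset V$, let $A$ be the algebra of germs of real $\cf$ functions along $\Sigma$. Let $\fm$ be the ideal of germs vanishing on $\Sigma$. Let $\cg$ be the group of germs along $\Sigma$ of $\cf$ maps into $\tG$, and $\cg_1$ the subgroup of germs equal to $\one$ on $\Sigma$. We regard $\tG\subset\cg$ as the constants.

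\begin{lemma}\label{germs}
Let $G_1=G$, and let $\varphi$ be a homomorphism on $\Gamma$ with finite support $\Sigma$. Trivialize $\scg_1$ near $\Sigma$. There is a homomorphism $\Phi$ on $\cg$ with $\Phi(\exp\xh)=\varphi(\exp\xh)$ for all $\xh\in\fl$.
\end{lemma}
\begin{proof}
Sections with disjoint supports commute, so we may treat the points of $\Sigma$ separately. Let $\Sigma=\{v\}$. By (P3), the formula defines $\Phi$ on germs whose value at $v$ is near $\one$. Such germs have representatives with uniformly small exponents, and a product of two of these is again an exponential. So $\Phi$ is multiplicative on germs with value near $\one$.

Thus $\Phi$ is a homomorphism on $\cg_1$ and a local homomorphism on $\tG$. The latter extends to $\tG$ by the monodromy theorem, which allows an abstract target group. The two homomorphisms are compatible with conjugation by small constants, hence by all constants. They define $\Phi$ on $\cg=\cg_1\rtimes\tG$. The formula holds for $\xh/n$ with $n$ large, and therefore for $\xh$.
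\end{proof}

\begin{lemma}\label{equiv}
Let $\fg$ have {\rm(C)}. Let $L$ be either $(\fg,+)$ or $\tG$, with $G$ acting by $\Ad$ or by conjugation. If $\beta:L\to G$ is a homomorphism with $\beta(g\cdot y)=g\beta(y)g^{-1}$, then $\beta$ is continuous and $d\beta\in\Cent(\fg)$.
\end{lemma}
\begin{proof}
Let $L'\subset L$ be the connected subgroup corresponding to $[\fg,\fg]$. For $y\in L$, define $c_y:G\to L'$ by $c_y(g)=(g\cdot y)y^{-1}$. Then
\begin{equation}\label{cy}
\beta(c_y(g))=[g,\beta(y)].
\end{equation}
The images of the differentials $dc_y$ at $\one$ span $[\fg,\fg]$. So for suitable $y_j$, the map $(g_j)\mapsto\prod_jc_{y_j}(g_j)$ is a submersion at the identity. By \eqref{cy}, its composite with $\beta$ is continuous. Hence $\beta|_{L'}$ is continuous. If $\fg$ is perfect, then $L'=L$.

Otherwise $\fz=0$. Differentiating \eqref{cy} gives $1-\Ad\beta(y)=d(\beta|_{L'})\circ dc_y$, so $\Ad\circ\beta$ is continuous. Lift it through the covering $G\to\Ad G$. The lift differs from $\beta$ by a homomorphism into $Z(G)$, which is trivial by (P4).

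In both cases $d\beta$ commutes with $\Ad G$, so it lies in the centroid.
\end{proof}

\begin{prop}\label{retract}
Let $\fg$ have {\rm(C)}, and let $\Phi:\cg\to G$ be a homomorphism whose restriction to $\tG$ is a covering homomorphism $p$. Then $\Phi=p\circ E_v$ for some $v\in\Sigma$.
\end{prop}
\begin{proof}
We identify the Lie algebras of $\tG$ and $G$ by $dp$. The group $M=\Phi(\cg_1)$ is normal in $G$. We show in three steps that it is trivial.

\emph{Step 1: $M$ is nilpotent.} The ideals $\fp_0=\fg$, $\fp_{i+1}=\sum_{g\in M}(\Ad g-1)\fp_i$ decrease to a stable term $\fp$. Choose $g_j\in p^{-1}(M)$ with $\sum_j(\Ad g_j-1)\fp=\fp$. Choose $x_j\in\cg_1$ with $\Phi(x_j)=p(g_j)$. The germ $n_j=g_jx_j^{-1}$ lies in $\ker\Phi$ and equals $g_j$ on $\Sigma$. By Lemma \ref{ift} with $h_j=n_j$, the constant $\exp X$ lies in $\ker\Phi$ for every small $X\in\fp$. Since $\ker p$ is discrete, $\fp=0$. So $\Ad M$ is unipotent and $M$ is nilpotent.

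\emph{Step 2: a finite filtration.} For $j\geq1$ and an ideal $\fa$, let $M(j,\fa)$ be generated by the elements $\Phi(\exp aX)$, where $X\in\fa$ and $a$ is a product of $j$ elements of $\fm$. This group is normal in $G$. Use coordinates of the second kind, and the fact that a smooth function vanishing at $s=0$ is $s$ times a smooth function. They show that $M(1,\fg)=M$, and that $M(j,\fa)$ also contains $\Phi(\exp aX)$ for $X\in A\otimes\fa$. We claim that
\begin{equation}\label{filt}
[G,M(j,\fa)]\subset M(j,[\fg,\fa]),\qquad M(j+1,[\fg,\fa])\subset[M,M(j,\fa)].
\end{equation}

For $g\in\tG$, $Y\in\fa$ and small $s$, we have $[g,\exp sY]=\exp(sh(s))$ with $h$ smooth and valued in $[\fg,\fa]$. This gives the first inclusion.

For the second, choose $X_i\in\fg$ and $Y_i\in\fa$ such that the $[X_i,Y_i]$ form a basis of $[\fg,\fa]$. For small $s,t$,
\[
\log\prod_i[\exp sX_i,\exp tu_iY_i]=st\,h(s,t,u),\qquad h(0,0,u)=\sum_iu_i[X_i,Y_i],
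\]
where $h$ is smooth and valued in $[\fg,\fa]$. Given $Z\in[\fg,\fa]$, the implicit function theorem gives a smooth solution $u(s,t)$ of $h=Z$. Substitute $s=a$ and $t=b$, where $a\in\fm$ and $b$ is a product of $j$ elements of $\fm$. This writes $\Phi(\exp abZ)$ as an element of $[M,M(j,\fa)]$, and proves \eqref{filt}.

Let $\fg^1=\fg$ and $\fg^{j+1}=[\fg,\fg^j]$. By Step 1 and the second inclusion, $M(j,\fg^j)=\one$ for large $j$. If $\fg$ is perfect, then $M(j,\fg)=\one$. If $\fz=0$, the first inclusion shows that a long enough iterated commutator of $M(j,\fg)$ with $G$ is trivial. Then $M(j,\fg)$ is central by (P5), and trivial by (P4).

\emph{Step 3: $M=\one$.} Otherwise take the largest $j$ with $M(j,\fg)\neq\one$. Choose a product $a$ of $j$ elements of $\fm$ for which $\beta(X)=\Phi(\exp aX)$ is nontrivial. For $X,Y\in\fg$,
\[
\exp(aX)\exp(aY)=\exp(a(X+Y))\exp(a^2Z)\quad\text{with }Z\in A\otimes\fg.
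\]
Since $M(j+1,\fg)=\one$, the map $\beta:(\fg,+)\to G$ is a homomorphism. It is equivariant. By Lemma \ref{equiv}, $d\beta$ is a nonzero element of $\Cent(\fg)$, hence invertible. But its image is abelian, and $\fg$ is not.

So $\Phi$ factors through $\cg/\cg_1=\tG^\Sigma$. It is a product of equivariant homomorphisms $\beta_v:\tG\to G$, $v\in\Sigma$, whose images commute. By Lemma \ref{equiv} and (C), each $\beta_v$ is trivial or surjective. Hence exactly one is nontrivial, and that one equals $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{const}]
If \eqref{wco} holds, then $\cs_w=\{\phi(w)\}$, and (P2) supplies $\varrho$.

Conversely, fix $w$ and put $\sigma=f_w\circ\varrho$. Since $f_w$ is surjective, $\Sigma=\cs_w$ is finite by Lemmas \ref{central} and \ref{finite}. Let $\Phi$ be given by Lemma \ref{germs}, and let $p:\tG\to G$ be the covering map.

For $g\in\tG$, write $g$ as a product of exponentials and cut off the exponents. This gives $x_g\in\Gamma$ with $f_w(x_g)=\Phi(g)$ that agrees with $\varrho(p(g))$ on a neighborhood $U$ of $\Sigma$. The element $f_w(x_g^{-1}\varrho(p(g)))$ commutes with $f_w(\Gamma_U)$, which is the whole fiber. So $\Phi|_{\tG}$ and $\sigma\circ p$ differ by a homomorphism into the center. They are equal by Lemma \ref{central}.

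Proposition \ref{retract}, applied to $\sigma^{-1}\circ\Phi$, now gives $f_w=\sigma\circ E_v$ for some $v$. Put $\phi(w)=v$. Continuity of $\phi$ follows from (P3).
\end{proof}

\section{Automatic continuity and smoothness}\label{auto}

Nothing is assumed about $\fg_1$ and $\fg_2$ in this section.

\begin{thm}\label{cont}
Let $f:\Gamma\to\tcf(\scg_2)$ be a nondegenerate homomorphism with $\sup_w|\cs_w|<\infty$. For every $w$, there is a Lie algebra homomorphism $\psi_w:\fl\to(\xi_2)_w$ such that $f_w(\exp\xh)=\exp\psi_w(\xh)$ for all $\xh\in\fl$.
\end{thm}

The first lemma is the Banach--Steinhaus argument for groups.

\begin{lemma}\label{baire}
A pointwise convergent sequence of continuous homomorphisms $\varphi_n$ from a Baire topological group to a Lie group is equicontinuous. In particular, its limit is continuous.
\end{lemma}
\begin{proof}
Let $B$ be a closed symmetric identity neighborhood in the target. The closed sets $\{x:\varphi_m(x)^{-1}\varphi_n(x)\in B\text{ for all }n\ge m\}$ cover the domain. One of them contains $x_0N$ for some identity neighborhood $N$. For that $m$, all $n\ge m$ and all $y\in N$, we have $\varphi_n(y)=\varphi_n(x_0)^{-1}\varphi_n(x_0y)\in B\varphi_m(y)B$.
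\end{proof}

\begin{lemma}\label{local}
Suppose that $\sup_w|\cs_w|<\infty$. Every nonempty open $O\subset W$ contains a nonempty open $O'$ on which $\cs_w=\{\phi_1(w),\dots,\phi_r(w)\}$, where the $\phi_i:O'\to U_i$ are continuous and the $U_i\subset V$ are disjoint open sets.
\end{lemma}
\begin{proof}
Choose $w_0\in O$ with $r=|\cs_{w_0}|$ maximal, and separate the points of $\cs_{w_0}$ by open sets $U_i$. Let $O'$ be the set of $w\in O$ such that $\cs_w$ meets every $U_i$. By maximality, it meets each of them in one point. Openness of $O'$ and continuity follow from (P3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
Call $w$ \emph{good} if $f_w$ is continuous on $\Gamma_K$ for all compact $K$. By Lemma \ref{baire}, the good points form a closed set. By (P3), $w$ is good as soon as each $v\in\cs_w$ has a compact neighborhood $K$ with $f_w|_{\Gamma_K}$ continuous.

Suppose first that $\cs_w=\{\phi(w)\}$ for all $w$. Fix $w_0$ and trivialize $\scg_2$ near it. By nondegeneracy, there are $w_n\to w_0$ such that the points $\phi(w_n)$ are distinct and differ from $\phi(w_0)$. We claim that infinitely many $w_n$ are good, so that $w_0$ is good.

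If not, we may assume that no $w_n$ is good. Since $\phi(w_n)\to\phi(w_0)$, there are disjoint compact neighborhoods $K_n$ of $\phi(w_n)$ inside one compact set $K$. Let $D\subset\fg_2$ be an open ball about $0$ such that $\exp$ is an embedding on $2D$. If $g,g^2,\dots,g^m\in\exp D$, then $g\in\exp(D/m)$. So a homomorphism that maps an identity neighborhood into $\exp D$ is continuous. Hence there are arbitrarily small $\xh_n\in\fl_{K_n}$ with $f_{w_n}(\exp\xh_n)\notin\exp D$. Choose them so small that $\xh=\sum_{n\text{ even}}\xh_n$ converges in $\fl_K$. By (P3), $f(\exp\xh)(w_n)$ equals $\one$ for odd $n$ and lies outside $\exp D$ for even $n$. This contradicts the continuity of $f(\exp\xh)$ at $w_0$.

In general, take $O'$ and $U_i$ from Lemma \ref{local}. Apply the case just treated to each homomorphism $\Gamma_{U_i}\ni x\mapsto f(x)|_{O'}$. It shows that every point of $O'$ is good. So the good points are dense, and every point is good.

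Continuous homomorphisms of locally exponential Lie groups are smooth \cite[Theorem IV.1.18]{Ne}. The differentials of the maps $f_w|_{\Gamma_K}$ fit together to give $\psi_w$.
\end{proof}

\begin{prop}\label{smooth}
If $f:\Gamma\to\tcf(\scg_2)$ satisfies \eqref{inf}, then $\phi$ is an $\tcf$ map and $\gh:\phi^*\xi_1\to\xi_2$ is an $\tcf$ isomorphism. Moreover $\gh\circ\phi^*\xh\in\tcf(\xi_2)$ for every $\xh\in\fl$.
\end{prop}
\begin{proof}
The map $\phi$ is continuous by (P3), so we may work in local trivializations. Put $Y(w)=\gh_w(\xh(\phi(w)))$, and let $w_n\to w_0$. The homomorphisms $t\mapsto\exp tY(w_n)=f(\exp t\xh)(w_n)$ converge pointwise. By Lemma \ref{baire}, there is $\delta>0$ with $\exp tY(w_n)\in\exp D$ for all $|t|\le\delta$ and all $n$, where $D$ is as above. Injectivity of $\exp$ on $2D$ gives $\delta Y(w_n)\in D$.

So $Y$ is locally bounded. Locally it therefore equals $N\log f(\exp(\xh/N))$ for large $N$, and is of class $\tcf$. Taking $\xh$ constant near $\phi(w_0)$ shows that $\gh$ is of class $\tcf$. Taking $\xh=aX$ near $\phi(w_0)$, with $a$ a coordinate function and $X\neq0$, then shows that $\phi$ is of class $\tcf$.
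\end{proof}

\section{Pointwise surjective homomorphisms}\label{surjective}

\begin{thm}\label{surj}
Suppose that $\fg_1\cong\fg_2$ has {\rm(C)}. For a homomorphism $f:\Gamma\to\tcf(\scg_2)$, the following are equivalent.
\begin{itemize}
\item[(a)] $f$ is nondegenerate, and $f_w$ is surjective for every $w\in W$.
\item[(b)] $f$ has the form \eqref{inf}, where $\phi$ is an $\tcf$ map that is not constant on any nonempty open set, and $\gh:\phi^*\xi_1\to\xi_2$ is an $\tcf$ isomorphism of Lie algebra bundles.
\end{itemize}
\end{thm}

The proof rests on an algebraic lemma.

\begin{lemma}\label{alg}
Let $\fg$ have {\rm(C)}, and let $A$ be any commutative unital $\br$-algebra. Let $\psi:A\otimes\fg\to\fg$ be a surjective homomorphism of Lie algebras. Then $\sigma=\psi(1\otimes\cdot)$ is an automorphism, and $\psi(a\otimes X)=\sigma(\rho(a)X)$ for a unital algebra homomorphism $\rho:A\to\Cent(\fg)$.
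\end{lemma}
\begin{proof}
We begin with an observation. Let $\fq$ be perfect or centerless, and let $\eta:A\otimes\fq\to\fq$ be a homomorphism with $\eta(1\otimes X)=X$. The maps $\rho(a)=\eta(a\otimes\cdot)$ satisfy $[\rho(a)X,\rho(b)Y]=\rho(ab)[X,Y]$, so they lie in $\Cent(\fq)$. The element $\rho(a)\rho(b)-\rho(ab)$ of the centroid kills $[\fq,\fq]$. It therefore has central image, and so it vanishes. Thus $\rho$ is an algebra homomorphism.

It remains to prove that $\sigma$ is injective. Iterating $\psi$ gives surjective homomorphisms $A^{\otimes n}\otimes\fg\to\fg$ that restrict to $\sigma^n$ on $1\otimes\fg$. By Fitting's lemma, we may thus assume that $\fg=\fk\rtimes\fq$, where $\fk=\ker\sigma$ and $\sigma$ restricts to an automorphism of $\fq=\sigma(\fg)$. Let $\pi:\fg\to\fq$ be the projection. Put $\fQ=A\otimes\fq$, and define $\theta:\fQ\to\fg$ by $\theta(a\otimes X)=\psi(a\otimes(\sigma|_\fq)^{-1}X)$. Then $\theta(1\otimes X)=X$.

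For $X\in\fk$, we have $[\psi(a\otimes X),\psi(b\otimes Y)]=[\sigma X,\psi(ab\otimes Y)]=0$. Hence $\fg=\theta(\fQ)+\fz$, and $\theta$ is surjective by (P5). In particular, $\fq\neq0$ and the center of $\fq$ lies in $\fz$. So $\fq$ is perfect or centerless. The observation, applied to $\pi\theta$, gives an algebra homomorphism $\rho:A\to\Cent(\fq)$.

The commutative algebra $R=A\otimes\rho(A)$ acts on $\fQ$ by elements of its centroid. Let $J\subset R$ be the ideal generated by all $a\otimes1-1\otimes\rho(a)$. Then $\ker\pi\theta=J\fQ$. Let $I$ be the ideal $\{r\in R:\theta(r\fQ)=0\}$.

Suppose that $\theta(r(1\otimes\fq))=0$. Then $[\theta(r\fQ),\theta(\fQ)]=0$. This says both that $\theta(r\fQ)\subset\fz$ and that $\theta(r[\fQ,\fQ])=0$, so $r\in I$ by (P5). Hence $R/I$ embeds linearly in $\operatorname{Hom}(\fq,\fg)$ and is finite dimensional. Also $I+J\ne R$, because $\pi\theta$ kills $(I+J)\fQ$.

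A proper ideal in a finite dimensional commutative unital algebra has nonzero annihilator. So there is $r\notin I$ with $rJ\subset I$. The map $u\mapsto\theta(ru)$ vanishes on $J\fQ=\ker\pi\theta\supset\ker\theta$. Therefore $T(\theta u)=\theta(ru)$ defines a nonzero $T\in\Cent(\fg)$ that vanishes on $\fk$. By (C), $\fk=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surj}]
Clearly (b) implies (a). Assume (a). By Lemmas \ref{central} and \ref{finite}, $|\cs_w|\le\dim G_2$, so Theorem \ref{cont} applies. The group $f_w(\Gamma)$ lies in the connected subgroup with Lie algebra $\psi_w(\fl)$. Hence $\psi_w$ is surjective. By (P3), it factors through a surjective homomorphism
\begin{equation}\label{psi}
A\otimes\fg_1\to\fg_2,
\end{equation}
where $A$ is the algebra of germs along $\cs_w$.

Apply Lemma \ref{alg}. The image of $\rho$ is a field, and $A$ is a finite product of local algebras with residue field $\br$. So $\rho$ is evaluation at a point $\phi(w)\in\cs_w$. This proves \eqref{inf}. Nondegeneracy and Proposition \ref{smooth} give the rest.
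\end{proof}

\begin{thm}\label{simple}
Suppose that $\fg_1\cong\fg_2$ has simple complexification. If $f:\Gamma\to\tcf(\scg_2)$ is a homomorphism and no $f_w$ is trivial, then \eqref{inf} holds with $\phi$ and $\gh$ of class $\tcf$.
\end{thm}
\begin{proof}
We first recall why a nontrivial homomorphism $\sigma:\tG_1\to G_2$ is continuous, and hence a covering. In the compact case this is van der Waerden's theorem \cite{vdW}. In the noncompact case, let $\mathbf G$ be the adjoint algebraic group of $\fg_1$. By \cite[Theorem (A)]{BT}, a homomorphism with Zariski dense image from $\Ad G_1$ to $\mathbf S(k)$, where $\mathbf S$ is an adjoint absolutely simple $k$-group, is the composite of a field embedding $\br\to k$ and an isogeny. The Zariski closure of $\Ad\sigma(\tG_1)$ is connected, perfect and nontrivial. It therefore has such a quotient $\mathbf S$ over $\bc$, and the induced map on $\tG_1$ kills the center. Thus $\dim\mathbf S=\dim\mathbf G$, and the closure is $\mathbf G$. Now take $k=\br$. The only embedding $\br\to\br$ is the identity, so $\Ad\circ\sigma$ is continuous. By Lemma \ref{central}, so is $\sigma$.

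Fix $w$. Disjoint neighborhoods $U_i$ of points of $\cs_w$ give pairwise commuting groups $\Ad f_w(\Gamma_{U_i})$. They are nontrivial and perfect by Lemma \ref{central}. The commutants in $\operatorname{End}\fg_2$ of their successive products decrease strictly, so $\cs_w$ is finite.

Let $\Phi$ be given by Lemma \ref{germs}. By Lemma \ref{ift}, the germ group at $v\in\cs_w$ is normally generated by its constants. So $\Phi$ is nontrivial on those constants, and maps them onto $G_2$ by a covering. The images for different $v$ commute, so $\cs_w$ is a single point. Propositions \ref{retract} and \ref{smooth} complete the proof.
\end{proof}

\section{Isomorphisms of groups of sections}\label{isos}

Let $\Gamma'=\cf_c^0(\scg_2)$, with subgroups $\Gamma'_O$ for open $O\subset W$. Let $(H_1,H_2)$ be one of the pairs
\[
(\Gamma,\Gamma'),\qquad(\cf_c(\scg_1),\cf_c(\scg_2)),\qquad(\cf(\scg_1),\cf(\scg_2)).
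\]
In the last case we require $V$ and $W$ to be second countable. That case includes gauge groups.

\begin{thm}\label{iso}
Suppose that $\fg_1$ and $\fg_2$ have {\rm(C)}, and let $f:H_1\to H_2$ be a group isomorphism. Then $\fg_1\cong\fg_2$ and $f(\Gamma)=\Gamma'$. Formula \eqref{inf} holds, where $\phi$ is a bijection and $\phi$, $\phi^{-1}$, $\gh$ are of class $\cf$. If the $\gh_w$ integrate to isomorphisms $\gamma_w$ of the fibers, then
\[
f(x)=\chi(x)\,(\gamma\circ\phi^*x),\qquad x\in H_1,
\]
for a homomorphism $\chi:H_1\to Z(H_2)$ that is trivial on $\Gamma$.
\end{thm}

The factor $\chi$ can be nontrivial \cite[Proposition 4.2]{Z}. Each $f_w$ is surjective on $H_1$, and we must show that it remains so on $\Gamma$.

\begin{lemma}\label{compact}
For each $w\in W$, there is a compact $K\subset V$ such that $f_w(x)$ is central whenever $x\in H_1$ and $x|_K=\one$.
\end{lemma}
\begin{proof}
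Suppose first that the elements of $H_1$ have compact support. Choose finitely many $y_j\in H_1$ such that the $\Ad f_w(y_j)$ span the linear span of $\Ad G_2$. Let $K$ contain their supports. If $x|_K=\one$, then $\Ad f_w(x)$ is central in $\Ad G_2$, and (P5) applies.

Now let $H_1=\cf(\scg_1)$, and suppose that no $K$ works. Take a precompact open neighborhood $O$ of $w$ and trivialize $\scg_2$ near $\overline O$. For every compact $K$, some $x$ with $x|_K=\one$ fails to commute with $f^{-1}(\Gamma'_O)$. So there are points $v_n$ leaving every compact set, and $u_n\in f^{-1}(\Gamma'_O)$ with $u_n(v_n)$ noncentral. After passing to a subsequence, choose balls $U_n'\Subset U_n$ about $v_n$ as in (P2), with the $U_n$ disjoint and locally finite. The group $\Gamma_{U_n'}$ does not commute with $u_n$. Hence the normal subgroup $N_n=f_{w_n}(\Gamma_{U_n'})$ is noncentral for some $w_n\in O$.

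Put $\fn_n=\sum_{a\in N_n}(\Ad a-1)\fg_2$, an ideal. If $y|_{U_n'}=\one$, then $f_{w_n}(y)$ commutes with the curves $[a,\exp tX]$ in $N_n$, so it acts trivially on $\fn_n$. On the other hand, $G_2$ acts nontrivially on $\fn_n$, by (P5). Fix a norm on $\fg_2$. No nontrivial group of linear maps lies within distance $1/2$ of the identity. So by (P2), there is $x_n\in\Gamma_{U_n}$ with $\|(\Ad f_{w_n}(x_n)-1)|_{\fn_n}\|\ge1/2$.

Pass to a subsequence along which $w_n$ converges and $\fn_n$ converges in a Grassmannian. Let $x=\prod_{n\text{ even}}x_n\in H_1$. The numbers $\|(\Ad f(x)(w_n)-1)|_{\fn_n}\|$ converge, since $f(x)$ is continuous. But they are $0$ for odd $n$ and at least $1/2$ for even $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
\emph{Step 1: $N=f_w(\Gamma)$ is the whole fiber.} Write $Z=Z(G_2)$. Take $K$ from Lemma \ref{compact}. The continuous sections over a compact neighborhood of $K$ form a separable space. A section uniformly close to $\one$ there agrees on $K$ with an element of $\Gamma$. Hence $NZ$ has countable index in $G_2$, and it is dense by Baire's theorem.

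The support $\Sigma$ of $\Ad\circ f_w|_\Gamma$ is finite by Lemma \ref{finite}. If $x\in H_1$ equals $\one$ on a neighborhood $U$ of $\Sigma$, then $f_w(x)$ commutes with $f_w(\Gamma_U)Z=NZ$, and so is central. By (P2), every $x\in H_1$ agrees near $\Sigma$ with an element of $\Gamma$. Thus $G_2=NZ$, and $G_2/N$ is a quotient of $Z$. By (P4) and (P5), it is trivial.

The same argument applies to $f^{-1}$. By Lemma \ref{central}, if one of $\fg_1,\fg_2$ is perfect, then so is the other. So Lemmas \ref{central} and \ref{finite} apply to both $f|_\Gamma$ and $f^{-1}|_{\Gamma'}$.

\emph{Step 2: $f|_\Gamma$ is nondegenerate.} Otherwise Lemma \ref{local} gives a nonempty open $O'\subset W$, an open $U\subset V$ and a point $v$ with $\cs_w\cap U=\{v\}$ for all $w\in O'$. Then $f(\Gamma_{U\setminus\{v\}})$ is trivial on $O'$, so it commutes with $\Gamma'_{O'}$. The elements of $f^{-1}(\Gamma'_{O'})$ are therefore central on $U\setminus\{v\}$, and by continuity on $U$. They commute with $\Gamma_U$, so $f(\Gamma_U)$ is central on $O'$. By Lemma \ref{central} it is trivial there, which contradicts $v\in\cs_w$.

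\emph{Step 3: conclusion.} As in \eqref{psi}, we get surjective homomorphisms $A\otimes\fg_1\to\fg_2$ and $A'\otimes\fg_2\to\fg_1$. Apply Lemma \ref{alg} to their two composites. It shows that their restrictions to the constants are bijective, so $\fg_1\cong\fg_2$. Theorem \ref{surj} now applies to $f$ and $f^{-1}$, and gives $\cf$ maps $\phi$ and $\phi'$.

For $x\in H_1$, apply $f$ to $x\exp(t\xh)x^{-1}$ and differentiate in $t$. We obtain
\begin{equation}\label{ad}
\Ad f(x)(w)=\gh_w\circ\Ad x(\phi(w))\circ\gh_w^{-1}.
\end{equation}
There is an analogous formula for $f^{-1}$. Together they show that $x(v)$ is central if and only if $x(\phi\phi'(v))$ is central, for all $x\in H_1$. Hence $\phi\phi'=\mathrm{id}$, and likewise $\phi'\phi=\mathrm{id}$. By Proposition \ref{smooth}, $f(\Gamma)\subset\Gamma'$, and equality follows by symmetry.

Suppose that $\gh$ integrates to $\gamma$. By (P2), $\gamma\circ\phi^*x$ agrees locally with elements of $f(\Gamma)$, and it lies in $H_2$. By \eqref{ad}, $\chi(x)=f(x)(\gamma\circ\phi^*x)^{-1}$ is central. So $\chi$ is a homomorphism, and it is trivial on $\Gamma$.
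\end{proof}

\section{Sharpness of the hypotheses}\label{sharp}

Let $\Gamma(G)$ denote the group $\cf_c^0$ of the trivial bundle $\br\times G$, with $\cf=C^\infty$.

\begin{thm}\label{class}
For a connected Lie group $G$ of finite positive dimension, the following are equivalent. In {\rm(b)} and {\rm(c)}, the smoothness classes and the bundles with fiber $G$ are arbitrary.
\begin{itemize}
\item[(a)] $\fg$ has {\rm(C)}, and every automorphism of $\fg$ is the differential of an automorphism of $G$.
\item[(b)] Every nondegenerate homomorphism $f:\cf_c^0(\scg_1)\to\tcf(\scg_2)$ with all $f_w$ surjective is a weighted composition operator.
\item[(c)] Every isomorphism $\cf_c^0(\scg_1)\to\cf_c^0(\scg_2)$ is a weighted composition operator.
\item[(d)] Every automorphism of $\Gamma(G)$ is a weighted composition operator.
\end{itemize}
\end{thm}

The second condition in (a) is automatic when $G$ is simply connected or has trivial center. It fails for $SO(8)$, by triality.

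Composition with the covering map identifies $C_c^\infty(\br,\tG)$ with $\Gamma(G)$. We use this identification in the next two proofs.

\begin{prop}\label{examples}
If $\fg$ does not have {\rm(C)}, then $\Gamma(G)$ has an automorphism that is nondegenerate and bijective on constants at every point, but is not a weighted composition operator.
\end{prop}
\begin{proof}
Suppose first that $\fz\ne0$ and that $\fg$ is not perfect. This includes $\dim\fg=1$. Take $0\neq Z\in\fz$, a nontrivial Lie group homomorphism $\mu:\tG\to\br$, and a nonzero smooth function $b$ supported in $[0,1]$. Set
\[
f(x)(w)=x(w)\exp\Big(b(w)\big(\mu(x(w+2))-\mu(x(w+4))\big)Z\Big).
\]
Replacing $b$ by $-b$ gives the inverse. Where $b(w)\ne0$, the set $\cs_w$ has three points.

In the remaining cases $\Cent(\fg)$ is commutative, because the commutator of two of its elements kills $[\fg,\fg]$ and has central image. As it is not a field, it contains a nontrivial idempotent or some $T\neq0$ with $T^2=0$.

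An idempotent splits $\tG$ as a product of two nontrivial groups. Set $f(x_1,x_2)(w)=(x_1(w),x_2(w+1))$. Then $\cs_w$ has two points.

If $T^2=0$, then $T\fg$ is an abelian ideal, and $T$ commutes with $\Ad G$. Let $\delta x=x'x^{-1}$ be the logarithmic derivative, and set
\[
f(x)=\exp(T\delta x)\,x.
\]
The identity $\delta(xy)=\delta x+\Ad(x)\delta y$ shows that $f$ is a homomorphism. Since $T\delta f(x)=T\delta x$, replacing $T$ by $-T$ gives the inverse. Here $\cs_w=\{w\}$, but $f(\exp aX)=\exp(a'TX)\exp(aX)$ depends on the derivative of $a$.

So none of the three maps is a weighted composition operator. Each is nondegenerate. Each satisfies $f(x)(w)=x(w)$ whenever $x$ is constant on an open interval containing $\cs_w$, so each is bijective on constants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
By Theorems \ref{surj} and \ref{iso}, (a) implies (b) and (c). Clearly (c) implies (d). If (C) fails, Proposition \ref{examples} contradicts both (b) and (d).

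Finally, let $\alpha$ be an automorphism of $\fg$. It integrates to $\tG$ and so induces a nondegenerate automorphism $f$ of $\Gamma(G)$. If $f$ has the form \eqref{wco}, then $\phi=\mathrm{id}$ and $\gamma_w(\exp X)=\exp\alpha X$. Thus $\gamma_w$ is an automorphism of $G$ with differential $\alpha$. So each of (b) and (d) implies (a).
\end{proof}

Theorems \ref{const}, \ref{surj} and \ref{simple} suggest that, under (C), surjectivity of the $f_w$ might always suffice. This is false.

\begin{thm}\label{wild}
There are a centerless group $G$ whose Lie algebra has {\rm(C)}, and a surjective homomorphism $\varphi:\Gamma(G)\to G$, such that $\cs_\varphi=\{0\}$ and $\varphi(x)$ is not determined by $x(0)$.
\end{thm}

Regarding $\varphi(x)$ as a constant map on $W$ gives a homomorphism $f$ with all $f_w$ surjective that satisfies neither \eqref{wco} nor \eqref{inf}.

The proof uses the following results from model theory; nothing else in the paper depends on them. Let $\lambda\in\bc$ be exponentially transcendental, as all but countably many complex numbers are, and put $K=\mathbb Q(\lambda)$. Let $\bc^K$ be the structure consisting of the $K$-vector space $\bc$, the field $\bc$, and the map $\exp$ between them. For a finite tuple $\bar z$ in $\bc$, put
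\[
d(\bar z)=\td(e^{\bar z})+\ldim_K(\bar z/2\pi i)-\ldim_{\mathbb Q}(\bar z/2\pi i).
\]
Here $\td$ is transcendence degree, and $\ldim(\cdot/2\pi i)$ is linear dimension modulo the span of $2\pi i$.
\begin{itemize}
\item[(i)] Bays, Kirby and Wilkie \cite[Theorem 1.3]{BKW} prove that this expression is nonnegative, even when $\td$ is taken over $K$.
\item[(ii)] Gallinaro and Kirby \cite[Theorems 1.4, 1.5 and Sections 5, 7]{GK} prove that $\bc^K$ belongs to a quasiminimal class. In its pregeometry, $z$ lies outside the countable closure of the empty set exactly when $d(\bar z)\geq1$ for all tuples $\bar z$ containing $z$. In such a class, bijections between bases extend to automorphisms \cite{Ki,BH}. So any two such elements $z$ are conjugate under an automorphism of $\bc^K$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{wild}]
If $\bar z$ contains a logarithm of $\lambda$, then $\td(e^{\bar z})=\td(e^{\bar z}/K)+1$, so $d(\bar z)\ge1$ by (i). By (ii), there are a field automorphism $\sigma$ of $\bc$ and a $K$-linear bijection $\alpha$ of $\bc$ such that
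\[
\sigma(e^z)=e^{\alpha(z)}\quad(z\in\bc),\qquad\mu:=\sigma(\lambda)\neq\lambda.
\]

Let $B=\bc^4[\epsilon]$ with $\epsilon^2=0$, where $\bc^4$ has the coordinatewise product. For $\nu\in\{\lambda,\mu\}$, put
\[
\fs_\nu=\{(a,b,a+b,a+\nu b):a,b\in\bc\},\qquad\ft_\nu=\fs_\lambda\oplus\epsilon\fs_\nu\subset B.
\]
Let $G_\nu=\exp(\ft_\nu)\ltimes B$, where $\exp(\ft_\nu)=\exp(\fs_\lambda)(1+\epsilon\fs_\nu)$ acts by multiplication. This is a connected Lie group with trivial center. We have $\sigma(\exp\fs_\lambda)=\exp\alpha(\fs_\lambda)=\exp\fs_\lambda$ and $\sigma(\fs_\lambda)=\fs_\mu$. So $\sigma$, applied to all coefficients, is an abstract isomorphism $G_\lambda\to G_\mu$.

Take $G=G_\mu$, with Lie algebra $\fg=\ft_\mu\ltimes B$. An element of $\Cent(\fg)$ preserves $[\fg,\fg]=B$ and the centralizer of $\ft_\mu$, which is $\ft_\mu$ itself. Since $\ft_\mu$ generates $B$ as a real algebra, this element acts on $B$, and then on $\ft_\mu$, as multiplication by some $c=c_0+\epsilon c_1\in B$. The inclusion $c\ft_\mu\subset\ft_\mu$ gives $c_0\fs_\lambda\subset\fs_\lambda$ and $c_1\fs_\lambda\subset\fs_\mu$. If $q\in\bc^4$ satisfies $q\fs_\lambda\subset\fs_\nu$, comparison of coordinates shows that $q$ is a scalar with $q(\lambda-\nu)=0$. So $c_0$ is a scalar and $c_1=0$. Hence $\Cent(\fg)=\bc$.

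For $x\in\Gamma(G)$, reduction modulo $\epsilon$ gives a smooth map $(t,b):\br\to\exp(\fs_\lambda)\ltimes\bc^4$. Put
\[
j(x)=\big(t(0)+\epsilon t'(0),\ b(0)+\epsilon b'(0)\big).
\]
By the product rule, $j$ is a homomorphism. Since $t'/t$ takes arbitrary values in $\fs_\lambda$, it maps $\Gamma(G)$ onto $G_\lambda$. The homomorphism $\varphi=\sigma\circ j$ has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} M. Bays, B. Hart, T. Hyttinen, M. Kes\"al\"a and J. Kirby, \emph{Quasiminimal structures and excellence}, Bull. Lond. Math. Soc. 46 (2014), 155--163.

\bibitem{BKW} M. Bays, J. Kirby and A. J. Wilkie, \emph{A Schanuel property for exponentially transcendental powers}, Bull. Lond. Math. Soc. 42 (2010), 917--922.

\bibitem{BT} A. Borel and J. Tits, \emph{Homomorphismes ``abstraits'' de groupes alg\'ebriques simples}, Ann. of Math. 97 (1973), 499--571.

\bibitem{GK} F. Gallinaro and J. Kirby, \emph{Quasiminimality of complex powers}, arXiv:2304.06450.

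\bibitem{Gu} H. G\"undo\u{g}an, \emph{Lie algebras of smooth sections}, arXiv:0803.2800.

\bibitem{Ki} J. Kirby, \emph{On quasiminimal excellent classes}, J. Symbolic Logic 75 (2010), 551--564.

\bibitem{Le} P. Lecomte, \emph{Sur l'alg\`ebre de Lie des sections d'un fibr\'e en alg\`ebres de Lie}, Ann. Inst. Fourier 30 (1980), no. 4, 35--50.

\bibitem{Ne} K.-H. Neeb, \emph{Towards a Lie theory of locally convex groups}, Jpn. J. Math. 1 (2006), 291--468.

\bibitem{PS} A. Pressley and G. Segal, \emph{Loop Groups}, Oxford University Press, 1986.

\bibitem{vdW} B. L. van der Waerden, \emph{Stetigkeitss\"atze f\"ur halbeinfache Liesche Gruppen}, Math. Z. 36 (1933), 780--786.

\bibitem{Z} N. Zhang, \emph{Range decreasing group homomorphisms and weighted composition operators}, arXiv preprint, January 2025.

\bibitem{ZL} N. Zhang and L. Liu, \emph{A representation of range decreasing group homomorphisms}, arXiv:2504.17459.

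\end{thebibliography}

\end{document}
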